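\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\thepart}{\Roman{part}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
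\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Strong equivariant positivity from normal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's strong positivity theorems for the equivariant cohomology and K-theory of $G/P$. His factorization hypothesis is replaced by a weaker condition on the torus weights of one quotient of the Lie algebra. For the back stable coproduct coefficients, the condition is checked with $2\times2$ matrices.

We also show that the general statement about ideal sheaves is false without a hypothesis on the singularities of the boundary. This hypothesis is implicit in the original proof, and it holds for the coproduct coefficients.
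\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a subvariety of a flag variety $X=G/P$, invariant under a subtorus $S$ of the maximal torus. The signs in the Schubert expansion of its class are governed by theorems of Graham in equivariant cohomology \cite{graham}, of Brion in K-theory \cite{brion}, and of Anderson, Griffeth, and Miller in equivariant K-theory \cite{agm}. Anderson showed that when $Y$ has more symmetry, fewer roots are needed to write the coefficients positively \cite{and23}. He used this to prove a conjecture of Lam, Lee, and Shimozono \cite{lls3}. The purpose of this article is to give a simpler proof of his two main theorems.

The relevant roots can be read off from a single vector space. Fix a basis $\beta_1,\dots,\beta_r$ of the character lattice of $S$, and put $t_i=\ee^{-\beta_i}-1$. Call a character \emph{nonnegative} if it lies in $\sum\Z_{\ge0}\beta_i$. Let $H\subset G$ be a closed connected subgroup containing $S$. Its \emph{normal weights} are the weights of $S$ on
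\[
  \fg/(\fh+\fb^-),
\]
the normal space to $HB^-\subset G$ at the identity. We call $H$ \emph{admissible} if, for some $c$ in the centralizer of $S$, all normal weights of $cHc^{-1}$ are nonnegative.

\begin{thmA}
Let $H$ be admissible, let $Y\subset X$ be an irreducible $H$-invariant closed subvariety, and let $\psi\colon\tY\to Y$ be an $H$-equivariant resolution.
\begin{enumerate}[(i)]
\item If $[Y]=\sum c_w[X_w]$ in $H_S^*(X)$, then $c_w\in\Z_{\ge0}[\beta_1,\dots,\beta_r]$.

\item If $\psi_*[\OO_{\tY}]=\sum p_w[\OO_{X_w}]$ in $K_S(X)$, then
\[
 (-1)^{\dim Y-\ell(w)}p_w\in\Z_{\ge0}[t_1,\dots,t_r].
\]

\item Let $\partial Y$ be the support of an $H$-invariant effective ample Cartier divisor on $Y$, and suppose its reduced preimage $\partial\tY$ has simple normal crossings. If $\psi_*[\OO_{\tY}(-\partial\tY)]=\sum d_w[\OO_{X_w}(-\partial X_w)]$, then
\[
 (-1)^{\dim Y-\ell(w)}d_w\in\Z_{\ge0}[t_1,\dots,t_r].
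\]
\end{enumerate}
\end{thmA}

Nothing is assumed here about the singularities of $Y$ or $\partial Y$. Anderson's formulation uses $S$-factorizations and sufficiently positive bases, whose definitions are recalled in \S\ref{s.weights}.

\begin{cor*}
Let $(A,B')$ be an $S$-factorization for which the basis $\beta_1,\dots,\beta_r$ is sufficiently positive, and let $Y$ be irreducible and invariant under $S$ and $A$. Then \textup{(i)} holds. If $Y$ has rational singularities, \textup{(ii)} holds for the class $[\OO_Y]$. Suppose also that $\partial Y$ is a reduced divisor, invariant under $S$ and $A$, which is the support of an effective ample divisor. Then \textup{(iii)} holds for the class $[\OO_Y(-\partial Y)]$, provided that
\begin{equation}\tag{$\star$}\label{e.star}
  R^i\psi_*\OO_{\tY}(-\partial\tY)=0\quad\text{for } i>0
\end{equation}
for some $SA$-equivariant resolution with $\partial\tY$ a simple normal crossings divisor.
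\end{cor*}

This is \cite[Theorem~A and Corollary~4.4]{and23}, with one difference. Where we assume \eqref{e.star}, Anderson assumes that $\partial Y$ is Cohen--Macaulay, following \cite[Theorem~4.1]{agm}. \emph{In that form the assertion about $\OO_Y(-\partial Y)$ is false}: three concurrent lines in $\PP^2$ are a counterexample (Example~\ref{ex.lines}). His proof uses an identity which implies \eqref{e.star}, so the Corollary covers every case where that proof is valid (Remark~\ref{r.star}).

The second theorem needs no change. It concerns the structure constants $\hat c^{\,w}_{\mu,v}$ and $\hat d^{\,w}_{\mu,v}$ for the coproduct of back stable double Schubert and Grothendieck polynomials. Here $\mu$ is a partition, and $v,w$ are permutations of $\Z$ moving finitely many integers. The geometric definition is recalled in \S\ref{s.prelim}.

\begin{thmB}[{\cite[Theorem~B]{and23}}]
Order the integers by $1\prec2\prec\cdots\prec-1\prec0$. Then
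\begin{align*}
 \hat c^{\,w}_{\mu,v}&\in\Z_{\ge0}[\,y_j-y_i: i\prec j\,],\\
 (-1)^{|\mu|+\ell(v)-\ell(w)}\,\hat d^{\,w}_{\mu,v}&\in\Z_{\ge0}[\,\ee^{y_i-y_j}-1: i\prec j\,].
\end{align*}
\end{thmB}

To prove Theorem~A, we resolve both $Y$ and the opposite Schubert variety, and move the latter by a general polynomial map to a complement of $\fh+\fb^-$. One derivative shows that the resulting fiber product is smooth. Each coefficient is then the Euler characteristic of a line bundle on a smooth projective variety, and Kawamata--Viehweg vanishing gives its sign. This replaces \cite[\S\S2--5]{and23}, together with \cite[\S\S8--10]{agm}, on which those sections depend. We need no fiber group, no flatness of action maps, no analysis of singular intersections, no dualizing sheaves, and no relative vanishing theorem. For Theorem~B no factorization has to be constructed, since admissibility can be tested one weight space at a time. No earlier positivity theorem is used.

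Several ideas come from earlier work. General translation is due to Kleiman \cite{kleiman}, and its combination with Kawamata--Viehweg vanishing to Brion \cite{brion}. Extracting coefficients on products of projective spaces, and translating by sections over them, come from \cite{and07,agm}. The plan of using the symmetry of $Y$ to translate in fewer directions is that of \cite{and23}, as is the setup of \S\ref{s.prelim}. Yang \cite{yang} and Buch, Chaput, Mihalcea, and Perrin \cite{bcmp} recently proved positivity in equivariant quantum K-theory by applying vanishing directly on a fiber product with Bott--Samelson varieties. Our \S\S\ref{s.pos}--\ref{s.vanish} follow the same pattern, and Lemma~\ref{l.poly} appears in both papers. They obtain positivity in the full set of simple roots. What we add is the normal weight criterion, its use for an arbitrary $Y$, and its verification for the coproduct.

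In cohomology, refinements of Graham's theorem for certain unipotent subgroups are given in \cite[\S19.4]{ecag} and \cite{gx}. Positivity of $\hat c^{\,w}_{\mu,e}$ was first proved in \cite{lls}, and Chou and Yu have given a combinatorial proof of that case \cite{cy}.

\part{Normal weights and positivity}

\section{Background}\label{s.bg}

We work over $\C$. A resolution is a birational morphism from a smooth projective variety, and ``snc'' stands for simple normal crossings.

\subsection{Flag varieties}\label{ss.flag}
Let $G\supset P\supset B\supset T$ be a connected semisimple group with a parabolic subgroup, a Borel subgroup, and a maximal torus. Let $B^-$ be the opposite Borel subgroup and $U$ the unipotent radical of $B$. Gothic letters denote Lie algebras. The Schubert varieties $X_w$ and $X^w$ are the closures of the orbits of $B$ and $B^-$ in $X=G/P$, with $\dim X_w=\codim X^w=\ell(w)$. Their boundaries are the reduced complements of the open orbits. Write
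\[
 \OO_w=[\OO_{X_w}],\qquad \xi_w=[\OO_{X_w}(-\partial X_w)],
\]
and define $\OO^w$ and $\xi^w$ in the same way. We use two standard facts.

First, $\{[X_w]\}$ and $\{[X^w]\}$ are dual bases of $H_S^*(X)$. For the pairing $\chi_S(X,\alpha\cdot\alpha')$ on $K_S(X)$, the basis $\{\OO_w\}$ is dual to $\{\xi^w\}$, and $\{\xi_w\}$ is dual to $\{\OO^w\}$ \cite[Proposition~2.1]{gk}.

Second, $\partial X^w$ is the support of a $B^-$-invariant effective ample Cartier divisor. The Bott--Samelson resolution $\varphi\colon\tX^w\to X^w$ is $B^-$-equivariant, the reduced preimage $\partial\tX^w$ of the boundary is snc, and
\begin{equation}\label{e.bs}
 \varphi_*[\OO_{\tX^w}]=\OO^w,\qquad \varphi_*[\OO_{\tX^w}(-\partial\tX^w)]=\xi^w .
\end{equation}
The same holds for $X_w$ and $B$. See \cite[Chapters~2--3]{bk} and the proof of \cite[Lemma~4]{brion}; both identities are recorded in \cite[Lemma~5.1]{bcmp}.

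\subsection{Resolution and vanishing}
A projective variety with an action of a linear algebraic group has an equivariant resolution. It can be chosen so that the reduced preimage of a given invariant divisor is snc \cite[Chapter~3]{kollar}. We use Kawamata--Viehweg vanishing in the following form.

\begin{theorem}[{\cite[Theorem~2.64]{km}}]\label{t.kv}
Let $L$ be a line bundle on a smooth projective variety $Z$. Suppose $L$ is numerically equivalent to the sum of a nef and big $\Q$-divisor and a $\Q$-divisor with snc support and coefficients in $[0,1)$. Then $H^i(Z,L^{-1})=0$ for $i<\dim Z$.
\end{theorem}

\subsection{Homotopy invariance}\label{ss.homotopy}
Let $\Gamma$ be an open subset of an affine space, with trivial $S$-action, and let $F\colon\Gamma\times M\to M'$ be an equivariant map of smooth quasi-projective $S$-varieties. Then pullback by $F(\gamma,\cdot)$ is independent of $\gamma$, in both $H_S^*$ and $K_S$. For K-theory, the reason is that $K_S(M)\to K_S(\Gamma\times M)$ is surjective \cite[Chapter~5]{cg}. In particular the centralizer of $S$ in $G$, being generated by $T$ and root subgroups, acts trivially on $H_S^*(X)$ and $K_S(X)$.

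\subsection{Extracting coefficients}\label{ss.coeff}
The one-dimensional representation of weight $\lambda$ has class $\ee^\lambda\in R(S)$ and first Chern class $\lambda$. Any $a\in R(S)$ is a Laurent polynomial in the $1+t_i$. It therefore has a power series expansion $\sum_J a_Jt^J$, over $J=(j_1,\dots,j_r)\in\Z_{\ge0}^r$.

\begin{lemma}\label{l.poly}
If $a_J\ge0$ for all $J$, then $a\in\Z_{\ge0}[t_1,\dots,t_r]$.
\end{lemma}

\begin{proof}
For large $k$ the product $a\prod(1+t_i)^k$ is a polynomial, and its coefficients are at least as large as those of $a$.
\end{proof}

Given $J$, let $S$ act on $\overline E=\prod\C^{j_i+1}$ with weight $\beta_i$ on the $i$th factor. The action on $E=\prod(\C^{j_i+1}\smallsetminus0)$ is free, with quotient $\PP=\prod\PP^{j_i}$ of dimension $|J|=\sum j_i$. A projective $S$-variety $M$ gives a fiber bundle $\cM=(E\times M)/S$ over $\PP$; calligraphic letters always denote this construction. Write $h$ for the divisor class of $\OO_\PP(1,\dots,1)$ and for its pullbacks.

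Suppose $M$ is smooth. A class $\alpha\in K_S(M)$ pulls back to $K_S(E\times M)=K(\cM)$, and
\begin{equation}\label{e.coeff}
 \chi\big(\cM,\alpha\cdot[\OO(-h)]\big)=(-1)^{|J|}\,\chi_S(M,\alpha)_J .
\end{equation}
Indeed, by flat base change the pushforward of $\alpha$ to $\PP$ is the image of $\chi_S(M,\alpha)$ under $R(S)\to K(\PP)$. This map sends $\ee^{\beta_i}$ to $\OO(1)$ on the $i$th factor. So it sends $(-t)^{J'}$ to the class of the subvariety $\prod\PP^{j_i-j'_i}$, which is empty if some $j'_i>j_i$. On that subvariety, $\OO(-h)$ has Euler characteristic $1$ if $J'=J$ and $0$ otherwise.

In the same way, for $\alpha\in H_S^*(M)$, the integer $\int_{\cM}\alpha$ is the coefficient of $\beta^J$ in $\int_M\alpha$.

\section{From factorizations to normal weights}\label{s.weights}

We recall the hypotheses of \cite{and23}. Let $B'=TU'$, where $U'\subset U$ is a closed subgroup normalized by $T$. Let $A\subset G$ be a closed unipotent subgroup normalized by $S$, and put $A^-=A\cap B^-$. The pair $(A,B')$ is an \emph{$S$-factorization} if there are a parabolic subgroup $Q\supset B$ and a nonzero function $f\in\C[B']$, invariant under conjugation by $S$, such that multiplication defines a smooth map
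\[
 A\times\{b\in B': f(b)\neq0\}\times A^-\to Q .
\]
The basis $\beta_1,\dots,\beta_r$ is \emph{sufficiently positive} if the weights of $S$ on $\fb'$ are nonnegative.

\begin{lemma}\label{l.factor}
Under these hypotheses, $H=SA$ is admissible.
\end{lemma}

\begin{proof}
Choose $b=\tau\exp(u)$ with $\tau\in T$, $u\in\fu'$, and $f(b)\ne0$. Let $u_0$ be the component of $u$ of $S$-weight zero. Define $\lambda\colon\C^*\to S$ by $\beta_i(\lambda(s))=s$ for all $i$. Since the weights on $\fu'$ are nonnegative, $\lambda(s)b\lambda(s)^{-1}$ tends to $b_0=\tau\exp(u_0)$ as $s\to0$. Thus $f(b_0)=f(b)\neq0$, and $c=b_0^{-1}$ centralizes $S$.

Smoothness at $(1,b_0,1)$ says that $\Ad(c)\fa+\fb'+\fa^-=\mathfrak q$. As $\fa^-\subset\fb^-$ and $\mathfrak q+\fb^-=\fg$, the space $\fb'$ surjects onto $\fg/(\Ad(c)\fh+\fb^-)$. So the normal weights of $cHc^{-1}$ are among the weights of $\fb'$.
\end{proof}

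\section{Transversality}\label{s.trans}

Assume the hypotheses of Theorem~A. Translation by $c$ does not change equivariant classes (\S\ref{ss.homotopy}). We may therefore replace $H$, $Y$, $\partial Y$, and $\psi$ by $cHc^{-1}$, $cY$, $c\,\partial Y$, and $c\psi$, and assume that the normal weights of $H$ itself are nonnegative. Fix $w$ and $J$.

Since $\fu+\fb^-=\fg$, we can choose an $S$-invariant subspace $\fv\subset\fu$ complementary to $\fh+\fb^-$ in $\fg$. Its weights are the normal weights. Let $\fv_\circ$ be the set of $v\in\fv$ such that the map
\[
 \sigma\colon H\times\fv\times B^-\to G,\qquad (g,v,b)\mapsto g\exp(v)\,b,
\]
is a submersion at $(1,v,1)$. This is an $S$-invariant open neighborhood of $0$.

Let $\Gamma$ be the finite-dimensional vector space of $S$-equivariant polynomial maps $\gamma\colon\overline E\to\fv$. In a weight basis of $\fv$, a coordinate of $\gamma$ of weight $\sum k_i\beta_i$ is an arbitrary form of multidegree $(k_1,\dots,k_r)$. All the $k_i$ are nonnegative, so
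\begin{equation}\label{e.eval}
 \text{evaluation at any $z\in E$ is a surjective linear map $\Gamma\to\fv$.}
\end{equation}
Let $\Gamma_\circ=\{\gamma:\gamma(0)\in\fv_\circ\}$, an open neighborhood of $0$ in $\Gamma$. Each $\gamma\in\Gamma_\circ$ takes all its values in $\fv_\circ$, because $\gamma^{-1}(\fv_\circ)$ is a neighborhood of $0\in\overline E$ invariant under $S$, and hence under scaling.

Put $M=\tY\times\tX^w$, with its action of $H\times B^-$ and the diagonal action of $S$. For $\gamma\in\Gamma_\circ$, consider the $S$-equivariant map
\[
 F_\gamma\colon E\times M\to X\times X,\qquad
 (z,y,x)\mapsto\big(\psi(y),\ \exp(\gamma(z))\,\varphi(x)\big).
\]
Let $\Delta\subset X\times X$ be the diagonal.

\begin{lemma}\label{l.trans}
Let $M'\subset M$ be smooth, locally closed, and invariant under $H\times B^-$. For general $\gamma$, the restriction of $F_\gamma$ to $E\times M'$ is transverse to $\Delta$.
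\end{lemma}

\begin{proof}
We first show that the total map $F\colon\Gamma_\circ\times E\times M'\to X\times X$ is transverse to $\Delta$. Suppose $F(\gamma,z,y,x)=(p,p)$, and identify the normal space of $\Delta$ there with $T_pX$ by $(\eta_1,\eta_2)\mapsto\eta_2-\eta_1$. Move the given point to $(\gamma',z,g^{-1}y,bx)$, with $g\in H$ and $b\in B^-$. The normal component of the derivative of $F$ in these directions is the derivative at $(1,\gamma,1)$ of
\[
 (g,\gamma',b)\mapsto g\exp(\gamma'(z))\,b\cdot\varphi(x).
\]
This map is composed of evaluation at $z$, the map $\sigma$, and an orbit map $G\to X$. All three are submersions at the relevant points, by \eqref{e.eval} and because $\gamma(z)\in\fv_\circ$.

Hence $F$ is transverse to $\Delta$, and $F^{-1}\Delta$ is smooth. By generic smoothness, a general $\gamma$ is a regular value of $F^{-1}\Delta\to\Gamma_\circ$. For a regular value, $F_\gamma$ is transverse to $\Delta$ on $E\times M'$.
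\end{proof}

\begin{proposition}\label{p.Z}
Let $D\subset M$ be a reduced snc divisor invariant under $H\times B^-$. For general $\gamma$, the projective scheme
\[
 Z=F_\gamma^{-1}(\Delta)/S\subset\cM
\]
is smooth, and is empty or of pure dimension $n=\dim Y-\ell(w)+|J|$. The divisor $D$ cuts out a reduced snc divisor $D_Z$ on it. The projections $Z\to\cY$ and $Z\to\cX^w$ are injective on a dense open subset of $Z$.
\end{proposition}

\begin{proof}
For the assertions about $Z$ and $D_Z$, apply Lemma~\ref{l.trans} to $M$ and to each intersection of components of $D$. These are invariant because $H\times B^-$ is connected.

Let $M_\circ\subset M$ be the product of the invariant dense open sets where $\psi$ and $\varphi$ are isomorphisms. By taking successive singular loci, write $M\smallsetminus M_\circ$ as a finite union of smooth invariant pieces. Lemma~\ref{l.trans} shows that each piece contributes a subset of $Z$ of dimension less than $n$, so the points coming from $M_\circ$ are dense. For such points, the equation $\psi(y)=\exp(\gamma(z))\varphi(x)$ determines $x$ from $(z,y)$, and $y$ from $(z,x)$.
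\end{proof}

\section{Positivity theorems}\label{s.pos}

We treat the two statements in K-theory together. Let $(a,D)$ be one of the pairs
\[
 (p_w,\ \tY\times\partial\tX^w)\qquad\text{or}\qquad(d_w,\ \partial\tY\times\tX^w),
\]
and take $\gamma$ general, with $Z$ and $n$ as in Proposition~\ref{p.Z}.

\begin{lemma}\label{l.euler}
We have $a_J=(-1)^{|J|}\chi\big(Z,\OO_Z(-D_Z-h)\big)$. The coefficient of $\beta^J$ in $c_w$ is the number of points of $Z$ if $n=0$, and is zero otherwise.
\end{lemma}

\begin{proof}
By duality and \eqref{e.bs}, followed by the projection formula,
\begin{align*}
 a&=\chi_S\big(X\times X,\ (\psi\times\varphi)_*[\OO_M(-D)]\cdot[\OO_\Delta]\big)\\
  &=\chi_S\big(M,\ [\OO_M(-D)]\cdot(\psi\times\varphi)^*[\OO_\Delta]\big).
\end{align*}
The image of $(\psi\times\varphi)^*[\OO_\Delta]$ in $K_S(E\times M)=K(\cM)$ is
\[
 F_0^*[\OO_\Delta]=F_\gamma^*[\OO_\Delta]=[\OO_Z].
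\]
The first equality is homotopy invariance. The second holds because, by transversality, local equations of $\Delta$ pull back to a regular sequence. Now apply \eqref{e.coeff}.

In cohomology $c_w=\int_M(\psi\times\varphi)^*[\Delta]$, and the same steps show that its coefficient of $\beta^J$ is $\int_{\cM}[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Part (i) is contained in Lemma~\ref{l.euler}. By Proposition~\ref{p.vanish} below, only the top cohomology group contributes to the Euler characteristic in that lemma. Therefore
\[
 (-1)^{\dim Y-\ell(w)}a_J=\dim H^n\big(Z,\OO_Z(-D_Z-h)\big)\ge0 .
\]
This holds for every $J$, so Lemma~\ref{l.poly} gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of the Corollary]
By Lemma~\ref{l.factor}, Theorem~A applies with $H=SA$. If $Y$ has rational singularities, then it is normal and $\psi_*[\OO_{\tY}]=[\OO_Y]$. The connected group $H$ preserves each component of $\partial Y$, and hence any Cartier divisor supported there. Normality also identifies the sheaf $\psi_*\OO_{\tY}(-\partial\tY)$ with the ideal of $\partial Y$. So \eqref{e.star} gives $\psi_*[\OO_{\tY}(-\partial\tY)]=[\OO_Y(-\partial Y)]$.
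\end{proof}

\section{Vanishing}\label{s.vanish}

\begin{proposition}\label{p.vanish}
For either choice of $D$, we have $H^i(Z,\OO_Z(-D_Z-h))=0$ for $i<n$.
\end{proposition}

\begin{proof}
Let $Y'$ be $X^w$ in the first case and $Y$ in the second. There is an $S$-invariant effective ample Cartier divisor $N$ on $Y'$ whose pullback to $M$ has support $D$. The corresponding divisor $\cN$ on $\cY'$ is ample relative to $\PP$, so $\epsilon\cN+h$ is ample for all small rational $\epsilon>0$. Let $N_Z$ be the pullback of $\cN$ to $Z$, an effective divisor with support $D_Z$, and write
\[
 D_Z+h=(\epsilon N_Z+h)+(D_Z-\epsilon N_Z).
\]
On each component of $Z$, the first summand is the pullback of an ample class by a generically injective map, so it is nef and big. The second has snc support, and its coefficients lie in $(0,1)$ for small $\epsilon$. Apply Theorem~\ref{t.kv} to each component.
\end{proof}

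\part{The coproduct coefficients}

\section{Preliminaries}\label{s.prelim}

As in \cite{and23}, the coefficients are computed on finite-dimensional flag varieties. Take $m>l>0$, and let $V$ have basis $e_i$ for $-m<i\le m$. Let $V_{>q}$ be the span of the $e_i$ with $i>q$. In this section and the next, $T\subset B\subset GL(V)$ are the diagonal and upper-triangular matrices, and $y_i$ is the weight of $e_i$. Let $T$ act diagonally on $\bV=V\oplus V$, and write $e_i$ and $e'_i$ for the bases of the two summands.

Let $Gr(V)$ be the Grassmannian of $m$-planes. Let $Fl(V)$ and $Fl(\bV)$ be the varieties of partial flags $(L_p)_{|p|\le l}$ with $\dim L_p=m+p$ and $\dim L_p=2m+p$, respectively. The direct sum map is the closed embedding
\[
 \boxplus\colon Gr(V)\times Fl(V)\to Fl(\bV),\qquad (L,L'_\bullet)\mapsto L\oplus L'_\bullet .
\]
Write $X_\mu\subset Gr(V)$ and $X_v\subset Fl(V)$ for the $B$-invariant Schubert varieties, of dimensions $|\mu|$ and $\ell(v)$, and $\Omega_\mu$, $\Omega_v$ for the opposite ones.

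Put $\bV_{>q}=V_{>0}\oplus V_{>q}$. A permutation $w$ of $\Z$ that fixes all integers outside $(-l,l]$ defines the subvariety $\bm\Omega_w\subset Fl(\bV)$ where
\[
 \dim(L_p\cap\bV_{>q})\ge\#\{i\le p: w(i)>q\}\quad\text{for } |p|\le l,\ |q|\le m .
\]
Each $\bV_{>q}$ is spanned by a final segment of the ordered basis
\begin{equation}\label{e.order}
 e_0,e_{-1},\dots,e_{-m+1},\quad e'_{-m+1},\dots,e'_{m-1},e'_m,\quad e_m,e_{m-1},\dots,e_1 .
\end{equation}
Let $G=PGL(\bV)$, and let $\mathbb B^-\subset G$ be the Borel subgroup preserving the spans of all final segments. Then $\bm\Omega_w$ is a $\mathbb B^-$-invariant Schubert variety of codimension $\ell(w)$.

For $m\gg l\gg0$, the coefficients in Theorem~B are those of the $T$-equivariant expansions
\begin{align*}
 \boxplus^*[\bm\Omega_w]&=\sum_{\mu,v}\hat c^{\,w}_{\mu,v}\,[\Omega_\mu]\boxtimes[\Omega_v],\\
 \boxplus^*[\OO_{\bm\Omega_w}]&=\sum_{\mu,v}\hat d^{\,w}_{\mu,v}\,[\OO_{\Omega_\mu}]\boxtimes[\OO_{\Omega_v}].
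\end{align*}
Scalars act trivially on these varieties and sheaves, so we may replace $T$ by its image $S\subset G$.

\section{Normal weights of the direct sum map}\label{s.sum}

As a basis for the characters of $S$, take the differences $y_j-y_i$ where $j$ immediately follows $i$ in the chain
\[
 1\prec\cdots\prec m\prec-m+1\prec\cdots\prec0 .
\]
Then $y_j-y_i$ is nonnegative whenever $i\prec j$. Let $H\subset G$ be the image of $B\times B$.

\begin{lemma}\label{l.adm}
The group $H$ is admissible with respect to $\mathbb B^-$.
\end{lemma}

\begin{proof}
Write $\bV=V\otimes\C^2$, and let $E_{ij}$ be the matrix unit sending $e_j$ to $e_i$. For $i\ne j$, the weight space of $y_i-y_j$ in $\fg$ is $E_{ij}\otimes\mathrm{Mat}_2$. We identify it with $\mathrm{Mat}_2$, the first row and column referring to the unprimed summand. The element
\[
 c=1\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\]
centralizes $S$. It is enough to show that $\Ad(c)\fh+\fb^-$ contains this weight space whenever $i\prec j$, since all other weights of $\fg$ are nonnegative.

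There are three cases. Reading from \eqref{e.order}, $\fb^-$ contains all matrices of the following shapes:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
 j\le0<i & 0<i<j & i<j\le0\\[4pt]
 \begin{pmatrix}*&*\\ {*}&*\end{pmatrix} &
 \begin{pmatrix}*&*\\ 0&0\end{pmatrix} &
 \begin{pmatrix}*&0\\ {*}&0\end{pmatrix}.
\end{array}
\]
The first case needs nothing more. In the other two $i<j$, so $\fh$ contains the diagonal matrices, and $\Ad(c)\fh$ contains all matrices $\left(\begin{smallmatrix}a&b\\ b&a\end{smallmatrix}\right)$. These have an arbitrary second row, and also an arbitrary second column, so in both cases the sum is $\mathrm{Mat}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The variety $Y=\boxplus(X_\mu\times X_v)$ is $H$-invariant, of dimension $|\mu|+\ell(v)$. Let $\partial Y$ be the complement of the product of the open cells, and let $\tY=\tX_\mu\times\tX_v$ be the product of Bott--Samelson resolutions. By \S\ref{ss.flag}, these satisfy the hypotheses of Theorem~A(iii), and
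\[
 \psi_*[\OO_{\tY}(-\partial\tY)]=\boxplus_*(\xi_\mu\boxtimes\xi_v).
\]
Duality and the projection formula give
\[
 \hat c^{\,w}_{\mu,v}=\int_{Fl(\bV)}[Y]\cdot[\bm\Omega_w],\qquad
 \hat d^{\,w}_{\mu,v}=\chi_S\big(Fl(\bV),\ \boxplus_*(\xi_\mu\boxtimes\xi_v)\cdot[\OO_{\bm\Omega_w}]\big).
\]
These are the coefficients $c_w$ and $d_w$ of Theorem~A, which applies by Lemma~\ref{l.adm}. Each basis element $\beta_k$ is $y_j-y_i$ for some $i\prec j$, and then $t_k=\ee^{y_i-y_j}-1$.
\end{proof}

\section{Examples}\label{s.examples}

The following examples show that \eqref{e.star} cannot be replaced by the Cohen--Macaulay condition. Both use the $S$-factorization $(A,B')=(1,B)$. In both, $Y$ is smooth and $\partial Y$ is a reduced Cartier divisor, so $\partial Y$ is Cohen--Macaulay.

\begin{example}\label{ex.lines}
Let $Y=X=\PP^2$, and let $S=\{\mathrm{diag}(s,1,1)\}\subset PGL_3$, with $\beta(s)=s$. The positive roots restrict to $\beta,\beta,0$, so $\beta$ is a sufficiently positive basis. Let $\partial Y$ be the invariant ample divisor $x_2x_3(x_2+x_3)=0$.

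The ideal sheaf of any line through $[1:0:0]$ has class $u=[\OO(-1)]$, and that of the line $x_1=0$ has class $\ee^{-\beta}u$. Indexing Schubert varieties by dimension, we get
\[
 \xi_2=u,\qquad\xi_1=u(1-u),\qquad\xi_0=(1-u)^2 .
\]
The three coordinate lines have no common point, so $(1-\ee^{-\beta}u)(1-u)^2=0$. Hence
\[
 [\OO_Y(-\partial Y)]=u^3=\xi_2-2\xi_1+u\,\xi_0=\xi_2-2\xi_1+\ee^{\beta}\xi_0 .
\]
The last coefficient is $\ee^\beta=(1+t)^{-1}=1-t+t^2-\cdots$, which is not in $\Z_{\ge0}[t]$. If $\psi$ is the blowup of the triple point, then $R^1\psi_*\OO_{\tY}(-\partial\tY)\cong H^1(\PP^1,\OO(-2))$ is nonzero.
\end{example}

\begin{example}
The failure also occurs for $S=1$, so it does not depend on sign conventions for characters. Let $X=Fl(1,2;\C^4)$, and let $Y$ be the threefold of flags $L_1\subset L_2$ with $L_1\subset\C^2$. It is the bundle of lines in $\C^4/L_1\cong\OO(1)\oplus\OO^{\oplus2}$ over $\PP^1$. Take three distinct hyperplanes containing $\C^2$, and let $D_k$ be the divisor where $L_2$ lies in the $k$th one. Let $F$ be a fiber. Then $\partial Y=D_1+D_2+D_3+F$ is the support of the ample divisor $D_1+D_2+D_3+qF$, for $q\gg0$. Since $\OO(-D_k)\cong L_2/L_1$, the sheaf $\OO_Y(-\partial Y)$ is the relative canonical bundle of $Y\to\PP^1$. So the coefficient of the point class is
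\[
 \chi(Y,\OO_Y(-\partial Y))=\chi(\PP^1,\OO_{\PP^1})=1,
\]
whereas the predicted sign is $(-1)^3$.
\end{example}

\begin{remark}\label{r.star}
The step of \cite{and23} that fails in Example~\ref{ex.lines} is Lemma~5.3. For $w=e$ and $J=0$, that lemma amounts to the identity
\[
 \psi_*\omega_{\tY}(\partial\tY)=\omega_Y(\partial Y).
\]
Under the hypotheses made there, this identity implies \eqref{e.star}. Indeed, the higher direct images of $\omega_{\tY}(\partial\tY)$ vanish by the relative form of Theorem~\ref{t.kv} \cite[Corollary~2.68]{km}, applied with the fractional divisor $\partial\tY-\epsilon\psi^*N$, where $N$ is effective and ample with support $\partial Y$. Grothendieck duality then gives
\[
 R\psi_*\OO_{\tY}(-\partial\tY)\cong R\mathcal{H}om\big(\omega_Y(\partial Y),\omega_Y\big)\cong\OO_Y(-\partial Y),
\]
the last step because $Y$ and $\partial Y$ are Cohen--Macaulay.

When $Y$ is smooth and $\psi$ is an isomorphism away from $\partial Y$, condition \eqref{e.star} is Schwede's criterion for $\partial Y$ to have Du Bois singularities \cite{schwede}.
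\end{remark}

\end{document}
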